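\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\oX}{\overline{X}}
\newcommand{\cO}{\mathcal{O}}

\title{Bundle invariance of higher Chow groups with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miyazaki proved that the higher Chow group with modulus is unchanged when a modulus pair is multiplied by $(\PP^1,-\infty)$. First, we extend this to the projective completion of any vector bundle on any modulus pair. If the hyperplane at infinity has multiplicity $m$, the pullback is split injective and its cokernel is a module over the big Witt ring of length $m-1$. This length is optimal. Next, we show that every affine bundle without a section on a normal variety violates invariance for some pair. Finally, we characterize the proper pairs with smooth interior which can replace the cube. In characteristic zero, we find a normal crossing compactification of $\A^2$ which is not one of them.
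\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field. All schemes are separated and of finite type over $k$. By the work of S. Bloch \cite{B,B2}, the higher Chow group of a scheme does not change when we pass to an affine bundle over it.

F. Binda and S. Saito \cite{BS} refined Bloch's group by a condition along an effective Cartier divisor. H. Miyazaki \cite{Mi} extended their definition to all \emph{modulus pairs} $\sX=(\oX,X^\infty)$, where $\oX$ is equidimensional and $X^\infty$ is any Cartier divisor. His main theorem is the cube invariance
\[
\CH^r(\sX,q,A)\xrightarrow{\ \cong\ }\CH^r(\sX\otimes(\PP^1,-\infty),q,A)
\]
for every abelian group $A$. Here $\otimes$ takes the product of the schemes and the sum of the divisors. He also showed that, with $\A^1$ in place of $(\PP^1,-\infty)$, the cokernel is a continuous module over the big Witt ring $\W(k)$. These results concern the trivial line bundle, and they raise the following questions.
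\begin{itemize}
\item[Q1.] What happens for an arbitrary vector bundle and an arbitrary multiplicity at infinity?
\item[Q2.] Does invariance hold for all affine bundles, as it does without modulus?
\item[Q3.] Which pairs can replace the cube? Does the compactification matter?
\end{itemize}

By an \emph{affine bundle} $U\to S$ we mean a torsor under a vector bundle $E$. It is the preimage of $1$ in an extension $0\to E\to E'\to\cO_S\to0$. Its \emph{completion} is the pair $(P,H)=(\PP(E'),\PP(E))$ of bundles of lines, so that $U=P\setminus H$. For a modulus pair $\sX$ with a morphism $\oX\to S$ and an integer $m\ge1$, put
\[
\sX_U^{(-m)}=(\oX\times_SP,\ \pi^*X^\infty-m(\oX\times_SH)),
\]
where $\pi$ is the first projection. Let $\W_{m-1}(k)=(1+uk[[u]])/(1+u^mk[[u]])$ be the big Witt ring of length $m-1$. Thus $\W_0(k)=0$. The following theorem answers Q1.

\begin{thm}[Bundle invariance. See \S\ref{s-bundle}]\label{main1}
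Let $\sX$ be a modulus pair, $A$ an abelian group and $r,q\ge0$.
\begin{itemize}
\item[\rm(a)] For every vector bundle $E$ on $\oX$ and every $m\ge1$, the map
\[
\pi^*:\CH^r(\sX,q,A)\to\CH^r(\sX_E^{(-m)},q,A)
\]
is split injective, and its cokernel is naturally a $\W_{m-1}(k)$-module. In particular, it is an isomorphism for $m=1$.
\item[\rm(b)] For every affine bundle $U$ on $\oX$ having a section over an open neighbourhood of $|X^\infty|$, the map $\pi^*:\CH^r(\sX,q,A)\to\CH^r(\sX_U^{(-1)},q,A)$ is an isomorphism.
\end{itemize}
\end{thm}

No smoothness, quasi-projectivity or positivity is assumed. Miyazaki's two theorems are the case $E=\cO$, with $m=1$ and in the limit $m\to\infty$ respectively. In characteristic $p>0$, part (a) shows that the cokernel is killed by $p^e$ whenever $p^e\ge m$.

The closest earlier results on non-trivial bundles are due to A. Krishna and J. Park. They proved a projective bundle formula over smooth quasi-projective schemes, with an effective modulus pulled back from the base \cite{KP1}. They also proved vanishing for a line bundle whose modulus is the zero section \cite{KP2}. On the side of sheaves and motives with modulus, invariance under $(\PP^n,\PP^{n-1})$ is studied in \cite{BRS}, and the pairs $(\PP^1,m\infty)$ in \cite{Ma}. Our Witt action refines those of Weibel \cite{We} and Miyazaki.

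The proof in \cite{Mi} moves cycles by translations, which a bundle without global sections does not admit. Nor can the theorem be checked locally on $\oX$. This is shown by our answer to Q2.

\begin{thm}[Optimality. See \S\ref{s-optimal}]\label{main2}
Let $S$ be normal and integral, and let $U\to S$ be an affine bundle of rank $n\ge1$ with completion $(P,H)$. Let $m\ge1$ and $\sX=(P,mH)$, and consider $\pi^*:\CH^n(\sX,0)\to\CH^n(\sX_U^{(-m)},0)$.
\begin{itemize}
\item[\rm(a)] If $U$ is a vector bundle, then $\W_{m-1}(k)$ acts faithfully on the cokernel.
\item[\rm(b)] If $U$ has no section, then the cokernel is non-zero.
\end{itemize}
Hence invariance holds for all modulus pairs over $S$ if and only if $m=1$ and $U$ has a section.
\end{thm}

For instance, (b) applies to the complement of the diagonal in $\PP^1\times\PP^1$, over $S=\PP^1$.

Our answer to Q3 is a decomposition of the diagonal, in the spirit of Bloch and Srinivas \cite{BSr}. It says that a single cycle class decides invariance for all $\sX$.

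\begin{thm}[Criterion. See \S\ref{s-criterion}]\label{main3}
Let $P$ be proper and integral of dimension $n$. Let $H$ be an effective Cartier divisor on $P$ such that $U=P\setminus H$ is smooth. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\CH^r(\sX,q,A)\to\CH^r(\sX\otimes(P,-H),q,A)$ is an isomorphism for all $\sX,r,q,A$.
\item[\rm(ii)] There is a zero-cycle $Z$ on $U$ such that $\Delta_U=Z\times U$ in $\CH^n((P,H)\otimes(P,-H),0)$.
\end{itemize}
\end{thm}

We call such a pair $(P,H)$ \emph{contractible}. A Grassmannian with its Schubert divisor is an example. One might expect every normal crossing compactification of an affine space to be contractible, but this is false.

\begin{thm}[Dependence on the compactification. See \S\ref{s-plane}]\label{main4}
If $\mathrm{char}(k)=0$, there is a smooth projective surface $P$ with a reduced simple normal crossing divisor $H$ such that $P\setminus H=\A^2$ and $(P,H)$ is not contractible.
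\end{thm}

The strategy for Theorems \ref{main1} and \ref{main3} is to let correspondences act even when they are not flat (Proposition \ref{action}). For this we restate the modulus condition in terms of valuations in \S2. We also need versions with modulus of Bloch's localization theorem and of Gysin maps. These are auxiliary tools, and we prove them in full in \S3. We work throughout with the homology of the cycle complex, and make no claim about its Nisnevich hypercohomology.

\section{The higher Chow group with a modulus function}

\subsection{Preliminaries on valuations}

Put $\square=\A^1$. A face of $\square^q$ is given by setting some coordinates, possibly none, equal to $0$ or $1$. The interior of a modulus pair is $\sX^\circ=\oX\setminus|X^\infty|$. An irreducible closed subset $V\subset\sX^\circ\times\square^q$ satisfies the \emph{modulus condition} if
\[
X^\infty\le\sum_{i=1}^q\{t_i=\infty\}
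\]
on the normalization $\overline V^N$ of its closure in $\oX\times(\PP^1)^q$.

A \emph{valued point} of a scheme $Y$ is a point $y\in Y(K)$, where $K\supset k$ is a field with a real valuation $v$ which is trivial on $k$. Valued points lift along surjective morphisms after enlarging $K$, and we use this without comment. For $t\in K$, put $\ell(t)=\max(0,-v(t))$. Then
\[
\ell(st)\le\ell(s)+\ell(t),\qquad \ell(s+t)\le\max(\ell(s),\ell(t)).
\]
Let $x$ be a valued point of $\sX^\circ$. If $x$ has a centre on $\oX$, let $v(X^\infty)$ be the valuation of a local equation at the centre, and put $h_\sX(x)=\max(0,v(X^\infty))$. Otherwise put $h_\sX(x)=0$.

\begin{lem}\label{valuative}
For $V$ as above, the following are equivalent.
\begin{itemize}
\item[\rm(1)] $V$ satisfies the modulus condition.
\item[\rm(2)] $h_\sX(x)\le\sum_i\ell(t_i)$ for every valued point $(x,t)$ of $V$.
\item[\rm(3)] The same inequality holds for every valued point over the generic point of $V$.
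\end{itemize}
\end{lem}

\begin{proof}
A valued point of $V$ with a centre on $\oX$ lifts to a valued point of $\overline V^N$ with a centre, by properness. So (1) implies (2). Clearly (2) implies (3). Applying (3) to the valuations of the prime divisors of $\overline V^N$ gives (1).
\end{proof}

\subsection{Definition of the cycle complex}

\begin{dfn}
A \emph{modulus function} on a scheme $Y$ is a finite sum $h=\sum_ih_{\sX_i}\circ f_i$, for modulus pairs $\sX_i$ and morphisms $f_i:Y\to\sX_i^\circ$. We also write $h$ for its pullback to any $Y$-scheme. A constructible subset of $Y\times\square^q$ \emph{has modulus $h$} if $h(y)\le\sum_i\ell(t_i)$ at all its valued points $(y,t)$.
\end{dfn}

\begin{lem}\label{closure}
If a constructible subset has modulus $h$, then so does its closure.
\end{lem}

\begin{proof}
The function $h$ is the maximum, over the subsets $I$ of the index set, of the pullbacks of the functions attached to $\bigotimes_{i\in I}\sX_i$. Apply Lemma \ref{valuative} to the closure of the image of each irreducible component in $\prod_{i\in I}\sX_i^\circ\times\square^q$.
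\end{proof}

Fix $d\in\Z$. A constructible subset of $Y\times\square^q$ is \emph{good} if its intersection with $Y\times F$ has dimension at most $d+\dim F$ for every face $F$. Let $\underline z_d(Y,h,q)$ be the group of $(d+q)$-cycles on $Y\times\square^q$ whose support is good and has modulus $h$. These groups form a cubical group, with face maps $\partial_i^\epsilon$. Dividing by the degenerate cycles gives a complex $z_d(Y,h,*)$ of free abelian groups. By Lemma \ref{valuative}, the cycle complex of \cite{Mi} is
\[
z^r(\sX,*)=z_{\dim\oX-r}(\sX^\circ,h_\sX,*).
\]
We fix the abelian group $A$ and put $\CH_d(Y,h,q)=H_q(z_d(Y,h,*)\otimes A)$. We often omit $d$ and $q$.

\subsection{Flat pullback and pushforward}

The usual operations on cycles give the following maps of complexes, with their usual compatibilities.
\begin{itemize}
\item If $h'\le h$, there is an inclusion $z(Y,h)\subset z(Y,h')$. We call it \emph{lowering the modulus}.
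\item If $f:Y'\to Y$ is flat, there is a map $f^*:z(Y,h)\to z(Y',h)$. Flat morphisms are always of pure relative dimension.
\item If $f:Y'\to Y$ and $h'\ge h\circ f$, there is a map $f_*:z(Y',h')\to z(Y,h)$, provided that all closed subsets of $Y'\times\square^q$ of modulus $h'$ are proper over $Y\times\square^q$.
\end{itemize}

In the proofs of Lemmas \ref{line} and \ref{localization}, we kill a homology class of a cone by choosing a rational point in a dense open subset of an affine space. If $k$ is finite, such points exist over two finite extensions of coprime degrees. Pullback and pushforward then show that both degrees kill the class. So we argue as if rational points were available.

\begin{lem}\label{line}
For a modulus function $h$ on $Y$, the map $\pr^*:z_d(Y,h,*)\to z_{d+1}(Y\times\A^1,h,*)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Given finitely many cycles, a general point $c\in\A^1$ has the property that their supports meet all the $Y\times\{c\}\times F$ properly. On such cycles the restriction $i_c^*$ is defined, and $i_c^*\pr^*=\mathrm{id}$. Pull them back along the flat map $\A^1\times\square\to\A^1$, $(x,t)\mapsto c+t(x-c)$. The resulting cycles are good and have modulus $h$, and they give a homotopy between $\pr^*i_c^*$ and the identity.
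\end{proof}

The pullback of $h_\sX$ to $\sX^\circ\times\A^1$ is not $h_{\sX\otimes\A^1}$, since it also imposes a condition at the infinity of $\A^1$. So Lemma \ref{line} does not assert $\A^1$-invariance of the groups of Binda and Saito.

\section{Localization and Gysin maps}

In this section $Y$ is any scheme and $h$ is a modulus function on $Y$. We need the following form of Bloch's theorem.

\begin{lem}\label{localization}
Let $T\subset Y$ be closed and put $Y'=Y\setminus T$. Then the restriction
\[
z_d(Y,h,*)/z_d(T,h,*)\to z_d(Y',h,*)
\]
is a quasi-isomorphism.
\end{lem}

The function $h$ is kept on $Y'$, so the modulus condition is not relaxed there. The proof adapts the subdivision method of Bloch \cite{B2} and Levine \cite{Le1}; see \cite{Pa} for the cubical case without modulus. We restore the modulus by Miyazaki's difference of two power maps \cite[\S3.3]{Mi}. We find the subdivision from a torus orbit in a Hilbert scheme, as in \cite{Te}.

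The restriction map is injective. Its cokernel $Q$ is the complex associated with the cubical group $\underline Q=\mathrm{Coker}(\underline z_d(Y,h,*)\to\underline z_d(Y',h,*))$. By Lemma \ref{closure}, a cycle vanishes in $\underline Q$ if and only if the closure of its support in $Y\times\square^q$ is good.

Pullback along the multiplication $\square^2\to\square$ preserves goodness and the modulus. So $\underline Q$ is an extended cubical group. In such a group, every homology class is represented by an element all of whose faces vanish \cite[Lemma 1.6]{Le2}. Also $Q_0=0$. We therefore fix $q\ge1$ and $V\in\underline z_d(Y',h,q)$ such that
\[
B=|V|\cup\bigcup_{i,\epsilon}\overline{|\partial_i^\epsilon V|}\ \subset\ Y\times\square^q
\]
is good, where each closure is placed in the corresponding face. We must show that $V$ is a boundary in $Q$.

\subsection{Choice of a fan}

For a face $F\subset\square^q$, define a cone $\sigma_F\subset\mathbb R^q$ as follows. We require $w_i\ge0$ if the $i$-th coordinate is $0$ on $F$, $w_i\le0$ if it is $1$ on $F$, and $w_i=0$ otherwise. For a vertex $e$, let $\Gm^q$ act on $\square^q$ by $(g\cdot_ex)_i=e_i+g_i(x_i-e_i)$. For a finite set $\tau\subset\Z^q$ and $s\in\Gm^\tau$, put $g(s)=(\prod_{w\in\tau}s_w^{|w_i|})_i\in\Gm^q$.

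\begin{lem}\label{fan}
There is a complete rational simplicial fan $\Sigma$, in which every $\sigma_F$ is a union of cones, with the following property. If $\tau$ lies in a cone of $\Sigma$ contained in $\sigma_e$, then the closure $\mathcal V_{e,\tau}\subset Y\times\square^q\times\A^\tau$ of
\[
\{(y,x,s)\mid s\in\Gm^\tau,\ (y,g(s)\cdot_ex)\in|V|\}
\]
has fibres of dimension at most $d+q$ over $\A^\tau$.
\end{lem}

\begin{proof}
Finitely many fans have a common simplicial refinement. So we may fix $e$ and assume that $Y$ is closed in some $\A^M$. Let $\overline V$ be the closure of $|V|$ in $\PP^M\times\PP^q$. The torus acts linearly on $\PP^q$. Embed the Hilbert scheme containing $[\overline V]$ equivariantly in a projective space, and write $[\overline V]=[\sum_\chi\xi_\chi]$ with non-zero weight vectors $\xi_\chi$ of distinct weights. For $\tau\subset\sigma_e$, we have
\[
[g(s)^{-1}\cdot_e\overline V]=\Big[\sum_\chi\prod_{w\in\tau}s_w^{L_\chi(w)}\,\xi_\chi\Big],
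\]
where the $L_\chi$ are integral linear forms independent of $\tau$. Choose $\Sigma$ so that on each cone a single $L_\chi$ is the smallest. Dividing by the corresponding monomial extends the above map to a morphism from $\A^\tau$ to the Hilbert scheme. The resulting flat family contains $\mathcal V_{e,\tau}$ and has fibres of dimension at most $d+q$.
\end{proof}

\subsection{Construction of the homotopy}

Let $R$ be the set of primitive generators of the rays of $\Sigma$, and put $R^+=\{*\}\sqcup R$. For $s\in\square^{R^+}$, put
\[
a_i=s_*\prod_{w\in R,\ w_i>0}s_w^{w_i},\qquad b_i=s_*\prod_{w\in R,\ w_i<0}s_w^{-w_i}.
\]
For $c=(c_i,c_i')_i\in\A^{2q}$, define $\phi_c:\square^q\times\square^{R^+}\to\square^q$ by
\[
\phi_c(t,s)_i=t_i+(1-t_i)c_ia_i-t_ic_i'b_i.
\]
Choose $N\ge q$ such that $N\ge\sum_i|w_i|$ for all $w\in R$. Let $\Xi\subset\Gm$ be the finite set of $N(N+1)$-th roots of unity. A \emph{stratum} is a product $G\subset\square^{R^+}$ each of whose factors is $\Gm$, $\{0\}$ or $\Xi$. We claim that, for general $c$,
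\begin{equation}\label{dimension}
\dim\big(\phi_c^{-1}B\cap(Y\times F\times G)\big)\le d+\dim F+\dim G
\end{equation}
for all faces $F$ and all strata $G$.

It suffices to treat the complement $F^\circ$ of the proper faces of $F$. On $F^\circ\times G$, the $i$-th coordinate of $\phi_c$ either equals $t_i$ identically, or is at every point a non-constant affine function of $(c_i,c_i')$. Let $F'$ be the face obtained from $F$ by freeing the coordinates of the second kind. Then $\phi$ maps $F^\circ\times G\times\A^{2q}$ to $F'$, with fibres of dimension at most $\dim F+\dim G+2q-\dim F'$. As $B$ is good, its preimage has dimension at most $d+\dim F+\dim G+2q$. Taking a general fibre over $\A^{2q}$ gives \eqref{dimension}.

By \eqref{dimension}, the Gysin pullback $\phi_c^*V$ of \cite[\S6.6]{Fu} is a well-defined cycle. Let $\rho_w^j$ be the finite map which raises $s_w$ to the $j$-th power, and put
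\[
W=\prod_{w\in R^+}\big((\rho_w^{N+1})_*-(\rho_w^N)_*\big)\,\phi_c^*V.
\]
The preimage of a face under these power maps is covered by strata of at most the same dimension. Hence $W$ is good by \eqref{dimension}. At a valued point $(y,t,s)$ of $\phi_c^{-1}|V|$, we have
\[
h(y)\le\sum_i\ell(\phi_c(t,s)_i)\le\sum_i\ell(t_i)+N\sum_{w\in R^+}\ell(s_w).
\]
Since $\ell(s^j)=j\ell(s)$, it follows that $W\in\underline z_d(Y',h,q+|R^+|)$.

For $\tau\subset R$, consider the face
\[
C(F,\tau)=F\times\square^\tau\times\{1\}^{R\setminus\tau}\subset\square^q\times\square^R.
\]
We call it a \emph{cell} if $\tau$ is the set of generators of a cone of $\Sigma$ contained in $\sigma_F$. We allow $\tau=\emptyset$.

\begin{lem}\label{faces}
For general $c$ and every cell $C=C(F,\tau)$, the following hold.
\begin{itemize}
\item[\rm(a)] The restriction of $W$ to $\{s_*=0\}$ is $V\times\square^R$.
\item[\rm(b)] For $w\in\tau$, the restriction of $W$ to $\square^{\{*\}}\times(C\cap\{s_w=0\})$ vanishes in $\underline Q$.
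\item[\rm(c)] The restriction of $W$ to $\{s_*=1\}\times C$ vanishes in $\underline Q$.
\end{itemize}
\end{lem}

\begin{proof}
By the projection formula, restriction to $s_w=0$ turns $(\rho_w^j)_*$ into multiplication by $j$. It therefore turns the $w$-th factor in the definition of $W$ into the identity. It commutes with the other factors. On $\{s_*=0\}$ the map $\phi_c$ is the projection, which proves (a).

For (b), choose $i$ with $w_i\ne0$. Put $\epsilon=0$ if $w_i>0$, and $\epsilon=1$ if $w_i<0$. Then $t_i=\epsilon$ on $F$, and $\phi_c$ maps $\{t_i=\epsilon,\ s_w=0\}$ into the face where the $i$-th coordinate is $\epsilon$. By functoriality of Gysin pullbacks, the restriction of $\phi_c^*V$ to $\{t_i=\epsilon,\ s_w=0\}$ is the pullback of $\partial_i^\epsilon V$. It is thus supported in $\phi_c^{-1}\overline{|\partial_i^\epsilon V|}$. This set is closed in $Y\times\square^q\times\square^{R^+}$ and satisfies \eqref{dimension}, which proves (b).

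For (c), put $G=\Gm^\tau\times\Xi^{R^+\setminus\tau}$ and $\overline G=\A^\tau\times\Xi^{R^+\setminus\tau}$. Let $\mathcal Z\subset Y\times F\times\overline G\times\A^{2q}$ be the closure of
\[
\{(y,t,s,c)\mid s\in G,\ (y,\phi_c(t,s))\in|V|\}.
\]
As $W$ is good, no component of the cycle in (c) lies in a proper face. So the closure of its support is contained in the union of the images of the fibre $\mathcal Z_c$ under the power maps. It suffices to show that the fibres of $\mathcal Z\to F\times\overline G$ have dimension at most $d+2q$. Indeed, $\mathcal Z_c$ then satisfies the bounds \eqref{dimension} for general $c$.

Fix a geometric point $(t^0,s^0)$ of $F\times\overline G$ and a vertex $e$ of $F$. Put $\tau'=\{w\in\tau\mid s^0_w=0\}$. Let $\psi_c$ be obtained from $\phi_c$ by substituting $s_w=1$ for $w\in\tau'$. Since $\tau'\subset\sigma_F$, we have
\[
\phi_c(t,s)=g((s_w)_{w\in\tau'})\cdot_e\psi_c(t,s)\qquad\text{on }F\times G.
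\]
Hence $(y,\psi_c(t,s),(s_w)_{w\in\tau'})$ lies in $\mathcal V_{e,\tau'}$ at every point of $\mathcal Z$. The map $c\mapsto\psi_c(t^0,s^0)$ is a surjective affine map $\A^{2q}\to\A^q$. By Lemma \ref{fan}, the fibre of $\mathcal Z$ over $(t^0,s^0)$ has dimension at most $(d+q)+q$.
\end{proof}

\subsection{End of proof of the localization lemma}

Consider the cellular chain complex of the cube $[0,1]^q\times[0,1]^R$, modulo the faces on which some $s_w$ is $0$. The cells span a subcomplex $L$. Let $L'\subset L$ be spanned by the cells with $F\ne\square^q$, and filter it by $\dim F$. The graded summand belonging to $F$ is a shift of the augmented chain complex of the triangulation of $\sigma_F\cap S^{q-1}$ given by $\Sigma$. This space is contractible, so $L'$ is acyclic. Therefore $L$ contains a $q$-cycle
\[
\zeta=C(\square^q,\emptyset)+\zeta',\qquad\zeta'\in L'_q.
\]
Every cell of $\zeta'$ has $\tau\ne\emptyset$.

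Restricting $W$ to faces defines a chain map from the cellular chain complex of $[0,1]^{\{*\}}\times[0,1]^q\times[0,1]^R$ to $Q$. Apply it to the boundary of $[0,1]\times\zeta$. The terms $[0,1]\times\partial\zeta$ and $\{1\}\times\zeta$ map to zero, by Lemma \ref{faces} (b) and (c). The term $\{0\}\times\zeta$ maps to $V$ by (a), because the cells of $\zeta'$ give degenerate cycles. So $V$ is a boundary in $Q$, and Lemma \ref{localization} is proved.\qed

\begin{cor}\label{affine}
For an affine bundle $U\to Y$ of rank $n$, the pullback $z_d(Y,h,*)\to z_{d+n}(U,h,*)$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
Lemma \ref{localization} and noetherian induction reduce us to the trivial bundle, which is covered by Lemma \ref{line}.
\end{proof}

\subsection{Gysin maps}

We use deformation to the normal cone in the manner of Rost \cite[\S11]{Ro}.

\begin{lem}\label{gysin}
A regular closed immersion $i:Z\to Y$ of codimension $n$ induces maps $i^!:\CH_d(Y,h,q)\to\CH_{d-n}(Z,h,q)$ with the following properties.
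\begin{itemize}
\item[\rm(1)] They commute with lowering the modulus.
\item[\rm(2)] Let $f:Y'\to Y$ be such that $i':f^{-1}Z\to Y'$ is regular of codimension $n$. Then $i'^!f^*=f^*i^!$ if $f$ is flat, and $i^!f_*=f_*i'^!$ if $f$ is proper.
\item[\rm(3)] If $g:Y\to S$ and $gi$ are flat and $h$ comes from $S$, then $i^!g^*=(gi)^*$.
\end{itemize}
\end{lem}

\begin{proof}
Let $I$ be the ideal of $Z$, and put $D=\mathrm{Spec}_Y\bigoplus_{j\in\Z}I^jt^{-j}$, where $I^j=\cO_Y$ for $j\le0$. The scheme $D$ is flat over $\A^1$. It equals $Y\times\Gm$ over $t\ne0$, and the normal bundle $N_Z$ over $t=0$.

For a cycle on $Y\times\Gm\times\square^q$, restrict it to $t\ne1$ and adjoin the first cube coordinate $t/(t-1)$. The result is closed in $Y\times\Gm\times\square^{q+1}$, has modulus $h$, and misses the two new faces of codimension one. This operation $\{t\}$ anticommutes with the differential. Using Lemma \ref{localization} and Corollary \ref{affine}, define $i^!$ as the composite
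\begin{multline*}
\CH_d(Y,h,q)\xrightarrow{\pr^*}\CH_{d+1}(Y\times\Gm,h,q)\xrightarrow{\{t\}}\CH_d(Y\times\Gm,h,q+1)\\
\xrightarrow{\partial}\CH_d(N_Z,h,q)\cong\CH_{d-n}(Z,h,q).
\end{multline*}
For a trivial family $S\times\A^1$ and a closed chain $\beta$ on $S$, the closure of $\{t\}\pr^*\beta$ has boundary $\pm\beta\times\{0\}$. We fix the sign of $\partial$ so that $\partial\{t\}\pr^*\beta=\beta$.

Property (1) is clear. In (2), the map $D'\to D\times_YY'$ is a closed immersion, and it is an isomorphism if $f$ is flat. It is always an isomorphism over $t=0$, since the normal bundles have the same rank. So $D'\to D$ is flat, respectively proper, and each of the four maps commutes with pullback, respectively pushforward. In (3), the map $D\to S\times\A^1$ is flat by the fibrewise criterion over $\A^1$. Pulling back the identity $\partial\{t\}\pr^*\beta=\beta$ gives the assertion.
\end{proof}

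\section{Bundle invariance and a module structure over $\W_{m-1}(k)$}

\subsection{Action of correspondences}\label{s-action}

Fix a modulus pair $\sX$, and put $X=\sX^\circ$ and $h=h_\sX$. Let $\pi:P\to\oX$ be proper and flat of relative dimension $n$. Let $H\subset P$ be an effective Cartier divisor which is flat over $\oX$, and assume that $P\setminus H$ is smooth over $\oX$. Put
\[
\sP=(P,\pi^*X^\infty-H).
\]
Since $\pi$ is flat and $P\setminus H$ is dense in each fibre, the interior of $\sP$ is $Y=\pi^{-1}X\setminus H$. Let $\eta$ be the restriction of $h_{(P,H)}$ to $Y$. As $\pi$ is proper, we have $h_\sP=\max(0,h-\eta)$. In the same way,
\[
\kappa(y_1,y_2)=\max(0,\eta(y_1)-\eta(y_2))
\]
is a modulus function on $Y\times_XY$.

\begin{lem}\label{proper}
A closed subset of $Y\times_XY\times\square^q$ of modulus $\kappa$ is proper over $Y\times\square^q$, via the second factor. A closed subset of $Y\times\square^q$ of modulus $\eta$ is proper over $X\times\square^q$.
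\end{lem}

\begin{proof}
We use the valuative criterion with discrete valuations. Let $(y_1,y_2,t)$ be a valued point of the first subset, and suppose that $(y_2,t)$ has a centre on $Y\times\square^q$. Then $\eta(y_2)$ and all the $\ell(t_i)$ vanish, so $\eta(y_1)=0$. Thus the centre of $y_1$ on $P$ avoids $H$. It also lies over $X$, so it belongs to $Y$. The second assertion is proved in the same way.
\end{proof}

\begin{dfn}
A \emph{correspondence} is a $\Z$-linear combination of finite morphisms $(a,b):\Gamma\to Y\times_XY$ such that $\Gamma$ is flat of relative dimension $n$ over $X$ and $\eta\circ a\le\eta\circ b$.

A \emph{homotopy} is a $\Z$-linear combination of finite morphisms $(a,b,\lambda):\Gamma\to Y\times_XY\times\square$ such that $\Gamma$ is flat of relative dimension $n$ over $X\times\square$ and
\[
\eta\circ a\le\eta\circ b+\ell(\lambda).
\]
Its fibres $\Gamma_0$ and $\Gamma_1$ over $0$ and $1$ are correspondences.
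\end{dfn}

\begin{prop}\label{action}
Every correspondence $\Gamma$ induces an endomorphism $\Gamma^*$ of $\CH^r(\sP,q,A)$. It is additive in $\Gamma$, and it depends only on the cycles which $\Gamma$ defines on the fibres of $Y\times_XY\to X$. Moreover:
\begin{itemize}
\item[\rm(1)] For a homotopy $\Gamma$, we have $\Gamma_0^*=\Gamma_1^*$.
\item[\rm(2)] If $a$ is flat and $b$ is finite, then $\Gamma^*=b_*a^*$. In particular, the diagonal acts as the identity.
\item[\rm(3)] Let $Z\subset Y$ be a closed subscheme, finite flat of degree $e$ over $X$, on which $\eta=0$. There is a map $Z^*:\CH^r(\sP,q,A)\to\CH^r(\sX,q,A)$ such that $(Z\times_XY)^*=\pi^*Z^*$ and $Z^*\pi^*=e$.
\end{itemize}
\end{prop}

\begin{proof}
On $M=Y\times_XY\times_XY$, with points $(y_0,y_1,y_2)$, consider the modulus function
\[
g=h_\sP(y_0)+\kappa(y_1,y_2).
\]
Flat pullback to $Y\times_X\Gamma$, followed by finite pushforward, gives a map of complexes
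\[
-\times\Gamma:z_d(Y,h_\sP,*)\to z_{d+n}(M,g,*).
\]
If $V$ is integral, every component of $V\times_X\Gamma$ dominates $V$. So $V\times\Gamma$ is determined by the cycle of $\Gamma$ on the fibre over the image of the generic point of $V$.

The map $\delta(y_1,y_2)=(y_1,y_1,y_2)$ is a section of a smooth morphism, hence a regular immersion of codimension $n$. We have
\[
g\circ\delta=h_\sP(y_1)+\kappa(y_1,y_2)\ge\max\big(h_\sP(y_2),\ \kappa(y_1,y_2)\big).
\]
By Lemma \ref{proper}, the map $\pr_{2*}:z(Y\times_XY,g\circ\delta)\to z(Y,h_\sP)$ is defined. We put
\[
\Gamma^*\alpha=\pr_{2*}\,\delta^!(\alpha\times\Gamma).
\]

(1) Pull $V\times\square$ back along the flat map $Y\times_X\Gamma\to Y\times\square$, and push it forward to $M\times\square$. Regard $\lambda$ as the first cube coordinate. The resulting cycle is good by flatness. It has modulus $g$, because $\kappa\le\ell(\lambda)$ on $\Gamma$. This defines a chain homotopy between $-\times\Gamma_0$ and $-\times\Gamma_1$.

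(2) The base change of $\delta$ to $Y\times_X\Gamma$ is the graph of $a$, which is again a regular immersion of codimension $n$. Lemma \ref{gysin} (2) and (3) give $\delta^!(\alpha\times\Gamma)=(a,b)_*a^*\alpha$. Now apply $\pr_{2*}$.

(3) As above, we have a class $\alpha\times Z\in\CH(Y\times_XY,\ h_\sP(y_0)+\eta(y_1))$. Let $\Delta:Y\to Y\times_XY$ be the diagonal. Since $h_\sP+\eta=\max(h,\eta)$, Lemma \ref{proper} allows us to define
\[
Z^*\alpha=\pi_*\Delta^!(\alpha\times Z)\in\CH(X,h).
\]
The class $\alpha\times(Z\times_XY)$ is obtained from $\alpha\times Z$ by flat pullback and by lowering the modulus, as $\kappa(y_1,y_2)\le\eta(y_1)$. By Lemma \ref{gysin} (1) and (2),
\[
(Z\times_XY)^*\alpha=\pr_{2*}\pr_1^*\Delta^!(\alpha\times Z)=\pi^*Z^*\alpha.
\]
Finally, let $\beta\in\CH(X,h)$. Pulling back to $Z$ and pushing forward to $Y$ gives $\beta_Z\in\CH(Y,h+\eta)$. The class $\pi^*\beta\times Z$ is obtained from $\beta_Z$ by pullback along $(y_0,y_1)\mapsto y_1$ and by lowering the modulus. By Lemma \ref{gysin} (1) and (3), we get $Z^*\pi^*\beta=\pi_*\beta_Z=e\beta$.
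\end{proof}

\subsection{Proof of bundle invariance}\label{s-bundle}

\begin{proof}[Proof of Theorem \ref{main1}]
(a) Let $(P,H)$ be the completion of $E$. We apply \S\ref{s-action} to the divisor $mH$, so that $\sP=\sX_E^{(-m)}$ and $Y=E|_X$. If a valued point $y$ has a centre on $P$, then $\eta(y)=m\max_i\ell(y_i)$, in linear coordinates on $E$ near the image of the centre. Hence, for every scalar $\mu$,
\begin{equation}\label{scaling}
\eta(\mu y)\le\eta(y)+m\,\ell(\mu).
\end{equation}
For a monic polynomial $f\in k[\mu]$, consider the correspondence
\[
\Gamma_f=\mathrm{Spec}(k[\mu]/f)\times Y\to Y\times_XY,\qquad(\mu,y)\mapsto(\mu y,y).
\]
We have $\Gamma_{fg}^*=\Gamma_f^*+\Gamma_g^*$. For $f=\mu$, Proposition \ref{action} (3) applies to the zero section. It shows that $\pi^*$ is split injective and that $\Gamma_\mu^*$ takes values in the image of $\pi^*$.

If $f(0)\ne0$, then $\Gamma_f^*=b_*a^*$ by Proposition \ref{action} (2). This is the operator of the zero-cycle $\mathrm{div}(f)$ under the action of $\Gm$ on $Y$. By flat base change, these operators define a module structure over the ring $z_0(\Gm)$ of zero-cycles with the convolution product. A zero-cycle acts on the image of $\pi^*$ by its degree. So $\mathrm{Coker}(\pi^*)$ is a $z_0(\Gm)$-module.

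The Witt product satisfies $(1-\mu u)\star(1-\mu'u)=1-\mu\mu'u$. Hence there is a surjective ring homomorphism
\[
z_0(\Gm)\to\W_{m-1}(k),\qquad\mathrm{div}(f)\mapsto u^{\deg f}f(1/u).
\]
It remains to show that an element $\mathrm{div}(f)-\mathrm{div}(g)$ of its kernel acts as zero on the cokernel. Multiplying $f$ or $g$ by a power of $\mu$ does not change the induced operator on the cokernel. So we may assume that $f$ and $g$ are monic of the same degree $N$. Then $\deg(f-g)\le N-m$. The scheme
\[
C=\{(\mu,\lambda)\mid g(\mu)+\lambda(f-g)(\mu)=0\}\subset\A^1\times\square
\]
is finite and flat over $\square$. At a valued point with $v(\mu)<0$, we have $v(g(\mu))=Nv(\mu)$ and $v((f-g)(\mu))\ge(N-m)v(\mu)$. Thus $v(\lambda)\le mv(\mu)$. It follows that $m\,\ell(\mu)\le\ell(\lambda)$ everywhere on $C$. By \eqref{scaling}, the map
\[
C\times Y\to Y\times_XY\times\square,\qquad(\mu,\lambda,y)\mapsto(\mu y,y,\lambda)
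\]
is a homotopy from $\Gamma_g$ to $\Gamma_f$. So $\Gamma_f^*=\Gamma_g^*$, which proves (a).

(b) Let $O\supset|X^\infty|$ be an open subset over which $U$ has a section. Put $T=\oX\setminus O$ and $\sP=\sX_U^{(-1)}$. Then $T\subset X$ is closed in $\oX$, so $h$ and $h_\sP$ vanish over $T$. By Corollary \ref{affine}, the pullback is an isomorphism over $T$.

Over $X\setminus T$, the functions $h$ and $h_\sP$ are those of the restrictions of $\sX$ and $\sP$ to $O$. Indeed, they vanish at valued points whose centre lies over $T$. So the pullback is an isomorphism over $X\setminus T$ by (a). We conclude by Lemma \ref{localization} and the five lemma.
\end{proof}

Every cycle with modulus on $(E,\pi^*X^\infty)$ belongs to $z^r(\sX_E^{(-m)},*)$ for large $m$, since a divisor on $\overline V^N$ which is effective away from $H$ becomes effective after adding $mH$. Passing to the limit gives the following extension of the second theorem of \cite{Mi}.

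\begin{cor}
For every vector bundle $E$ on $\oX$, the map $\CH^r(\sX,q,A)\to\CH^r((E,\pi^*X^\infty),q,A)$ is split injective, and its cokernel is a continuous $\W(k)$-module.\qed
\end{cor}

\subsection{Proof of optimality}\label{s-optimal}

\begin{proof}[Proof of Theorem \ref{main2}]
Here $A=\Z$, and
\[
\sX_U^{(-m)}=(P\times_SP,\ m\,\pr_1^*H-m\,\pr_2^*H).
\]
The diagonal $\Delta$ of $U\times_SU$ belongs to $z^n(\sX_U^{(-m)},0)$. Choose affine coordinates $x_1,\dots,x_n$ on the generic fibre of $U\to S$, linear in case (a). Put $K=k(U)$. Restriction to the generic point of the second factor sends an element of $z^n(\sX_U^{(-m)},0)$ to a zero-cycle $\sum_jn_jz_j$ on $\A^n_K$. To it we attach its degree and the element
\[
\theta=\prod_jN_{K(z_j)/K}(1-x_1(z_j)u)^{n_j}\in\W_{m-1}(K).
\]

Both invariants factor through $\CH^n(\sX_U^{(-m)},0)$. Indeed, a cycle in degree one restricts to a combination of integral curves $C\subset\A^n_K\times\square$. On each of them, $m\,\ell(x_i)\le\ell(\lambda)$ for all valuations trivial on $K$. So $C$ is finite and flat over $\square_K$, and its fibres over $0$ and $1$ have the same degree. The valuations over $\lambda=\infty$ show that the coefficient of $u^j$ in $N_{C/\square_K}(1-x_1u)$ is a polynomial in $\lambda$ of degree at most $j/m$. For $j<m$ it is constant.

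(a) On the image of $\pi^*$, the invariant $\theta$ takes values in $\W_{m-1}(k(S))$. For $w(u)\in\W_{m-1}(k)$, the description of the action gives $\theta(w\cdot\Delta)=w(x_1u)$, where $x_1$ is now regarded as an element of $K$. This element is transcendental over $k(S)$. So $w\cdot\Delta$ vanishes in the cokernel only if $w(u)\equiv1\pmod{u^m}$, that is, only if $w$ is the zero Witt vector.

(b) Suppose that $\Delta=\pi^*(\sum_jn_jZ_j)$ in the Chow group, with each $Z_j$ integral. By the modulus condition, $Z_j$ is closed in $P$ and contained in $U$. It is therefore finite over $S$, and it is surjective because $\dim Z_j=\dim S$. Comparing degrees gives $\sum_jn_j[k(Z_j):k(S)]=1$.

Let $x=(x_1,\dots,x_n)$ be affine coordinates on $U$ over an open subset of $S$. The barycentre
\[
\sum_jn_j\,\mathrm{Tr}_{k(Z_j)/k(S)}(x)
\]
is regular there, since $S$ is normal. It commutes with affine changes of coordinates, since the total degree is one. So it defines a global section of $U$, contrary to the assumption.

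The last assertion follows from (a), (b) and Theorem \ref{main1}, because $\W_{m-1}(k)\ne0$ for $m\ge2$.
\end{proof}

\section{Contractible pairs}

\subsection{Proof of the criterion}\label{s-criterion}

\begin{proof}[Proof of Theorem \ref{main3}]
To deduce (ii) from (i), take $\sX=(P,H)$, $r=n$, $q=0$ and $A=\Z$.

Conversely, (ii) gives a cycle $\Gamma\in\underline z^n((P,H)\otimes(P,-H),1)$ such that
\begin{equation}\label{decomposition}
\Gamma_1-\Gamma_0=\Delta_U-Z\times U.
\end{equation}
By Lemma \ref{proper}, its support is proper over $U\times\square$ via the second factor. Its pushforward is a multiple of $U\times\square$, which has zero boundary. Hence $\deg Z=1$.

A component of $\Gamma$ which does not dominate $\square$ misses both faces, so we may discard it. The other components are flat over $\square$. For any $\sX$, apply \S\ref{s-action} to $\oX\times P\to\oX$ and the divisor $\oX\times H$. By Lemma \ref{valuative}, $X\times\Gamma$ is a homotopy. Define $Z^*$ by linearity from the subschemes $X\times z$, for the closed points $z$ occurring in $Z$. Then \eqref{decomposition} and Proposition \ref{action} give $\pi^*Z^*=\mathrm{id}$ and $Z^*\pi^*=\deg Z=\mathrm{id}$.
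\end{proof}

\begin{ex}
Let $P$ be a Grassmannian and $H$ a Schubert divisor. Then $U$ is a space of matrices, and $h_{(P,H)}(y)$ is the maximum of $\ell$ over all minors of $y$. Let $\varphi_i(y,\lambda)$ be obtained from $y$ by setting the first $i-1$ rows equal to zero and multiplying the $i$-th row by $\lambda$. Each minor is multiplied by $0$, $1$ or $\lambda$. So the cycles $\{(\varphi_i(y,\lambda),y,\lambda)\}$ satisfy the modulus condition. Their sum satisfies \eqref{decomposition} with $Z=\{0\}$. Thus $(P,H)$ is contractible.
\end{ex}

\subsection{A compactification of the affine plane}\label{s-plane}

Assume that $\mathrm{char}(k)=0$. Consider in $\A^2$ the three lines $y=0$, $x=0$ and $x+y=1$. For each of them, choose affine coordinates $(x',y')$ in which it is given by $y'=0$. These coordinates make $\PP^2$ a toric surface. We label its invariant divisors by $(v(x'),v(y'))$, so that the line at infinity is $(-1,-1)$. Over the point at infinity of the chosen line, make the four toric blow-ups which add in turn the rays
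\[
(-1,0),\quad(-1,1),\quad(-2,1),\quad(-3,1).
\]
The three points at infinity are distinct. Let $P$ be the result of all twelve blow-ups. The reduced divisor $H=P\setminus\A^2$ has simple normal crossings.

\begin{lem}\label{forms}
The form $\omega=dx\wedge dy$ lies in $H^0(P,\Omega^2_P(\log H)(2H))$, whereas
\[
H^0(P,\Omega^1_P(\log H)(2H))=0.
\]
\end{lem}

\begin{proof}
At the generic point of each of the above divisors, the logarithmic forms have the basis $dx'/x'$, $dy'/y'$. The order of $\omega$ there is $v(x')+v(y')$, which is at least $-2$ for all five rays.

Let $\alpha=f\,dx'+g\,dy'$ be a section of the second sheaf. Then $v(x'f)\ge-2$ for each ray. The ray $(-1,-1)$ gives $\deg f\le1$, and the ray $(-3,1)$ then gives $f\in ky'$. In particular, $\alpha$ restricts to zero on the line $y'=0$. Taking $(x',y')=(x,y)$ and $(x',y')=(y,x)$ for the first two lines, we get $\alpha=c\,y\,dx+c'x\,dy$. Its restriction to the third line is $(c(1-x)-c'x)\,dx$. Hence $c=c'=0$.
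\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
We use the coordinates $(x,y)$, $(y,x)$ and $(x,x+y-1)$ in the construction of $P$. Put $U=\A^2$, and suppose that $\Gamma=\sum_jn_jC_j$ satisfies \eqref{decomposition}. Each component $C_j$ is proper and affine over $U\times\square$ via the second factor, and has dimension three. So it is finite and surjective over $U\times\square$. Thus $\Gamma$ is a finite correspondence from $U\times\square$ to $U$.

In characteristic zero, traces make the de Rham complex a complex of presheaves with transfers on smooth $k$-schemes \cite{LW}. Let $a:C_j\to U$ be the first projection. Then
\[
\beta=\sum_jn_j\,\mathrm{Tr}_{C_j/U\times\square}(a^*\omega)
\]
is a closed regular $2$-form on $U\times\square$, and \eqref{decomposition} gives $\beta|_{\lambda=1}-\beta|_{\lambda=0}=\omega$.

Let $v$ be the valuation of a component of $H\times\square$, and let $v'$ be an extension of $v$ to $k(C_j)$. Since $\ell(\lambda)=0$, the modulus condition gives $v'(a^*H)\le1$. By Lemma \ref{forms}, $a^*\omega$ has order at least $-2$ with respect to the lattice of logarithmic forms at $v'$. The extension is tamely ramified with separable residue extension, so this lattice has a basis consisting of logarithmic forms at $v$. Write $a^*\omega$ in such a basis. Its coefficients have valuation at least $-2$ for every $v'$ above $v$, hence so do their traces. Therefore $\beta$ has order at least $-2$ as a logarithmic form along every component of $H\times\square$.

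Write
\[
\beta=\sum_i\lambda^i\omega_i+d\lambda\wedge\sum_i\lambda^i\alpha_i
\]
with forms $\omega_i$ and $\alpha_i$ on $U$. Each $\alpha_i$ is a global section of $\Omega^1_P(\log H)(2H)$, so it vanishes by Lemma \ref{forms}. Now $d\beta=0$ forces $\omega_i=0$ for $i\ge1$. Hence $\omega=\beta|_{\lambda=1}-\beta|_{\lambda=0}=0$, a contradiction.
\end{proof}

\end{document}
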